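\documentclass[10pt]{article}
\title{On accessible modules in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}
\maketitle
\begin{abstract}
Ringel asked whether an indecomposable module of length $n\geq 2$ over an algebraically closed field always has an indecomposable submodule or quotient of length $n-1$. We study this in characteristic $p>0$. The answer is yes for all modules over tame algebras. Over any algebra it is yes unless the dimension vector is congruent modulo $p$ to that of a simple module. Both results come from a congruence for modules over finite rings. That congruence also gives the answer yes over every finite ring whose residue fields are large compared with $n$ and with the degrees of the simple modules. The ring need not be split or contain a field.
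\end{abstract}

\section{Introduction}

Throughout, $A$ is either a finite dimensional algebra over an algebraically closed field $k$ or a finite ring. Modules are left modules of finite length, and $|M|$ is the length of $M$. Let $M$ be indecomposable of length $n\geq 2$. By a \emph{neighbour} of $M$ we mean an indecomposable submodule or quotient of length $n-1$. Following Ringel \cite{Ringel2}, simple modules are \emph{accessible}, and so is every indecomposable with an accessible neighbour.

The first of the three questions listed in the introduction of \cite{Bmin} is whether the lengths of the indecomposables can have gaps. Bongartz showed in \cite{Bind} that over an algebraically closed field they cannot. His proof passes to a minimal representation-infinite quotient and uses multiplicative bases \cite{BGRS} and coverings. Ringel \cite{Ringel2} added that an accessible module exists in each length that occurs, and \cite[section 5.1]{Bmin} recovers the non-distributive case of this from a classification. These arguments replace the given module by another one over a smaller algebra. So they leave open the problem posed in \cite{Ringel2}:
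\begin{quote}
Over an algebraically closed field, does every indecomposable of length at least two have a neighbour?
\end{quote}
The answer is yes for representation-finite algebras \cite{Extensions} and for tame concealed algebras \cite{Degenerations}. Some hypothesis on the field is needed: as Ringel observed, the indecomposable of length $5$ over the three subspace quiver has no neighbour over $\F_2$.

Our first result says that among finite rings such examples are caused by the smallness of the field. Write $L_n$ for the least common multiple of $1,\ldots,n$.

\begin{theorem}
Let $R$ be a finite commutative local ring with residue field $\F_q$ and let $A$ be a finite $R$-algebra. Let $d_A$ be the greatest degree over $\F_q$ of the endomorphism field of a simple $A$-module. If $q>d_A\,n^2L_n$, then every indecomposable $A$-module of length at most $n$ is accessible.
\end{theorem}

The bound does not depend on the representation type or on the size of $A$. Note that every finite ring is a product of rings of this form.

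An indecomposable over a finite field may split over the algebraic closure. So theorem 1 does not answer Ringel's question by itself. The next two results deal with this difficulty.

\begin{theorem}
Let $k$ be algebraically closed of characteristic $p>0$ and let $M$ be an indecomposable of length $n\geq 2$ without a neighbour. Then there is a power $d>1$ of $p$ such that some submodule or quotient of $M$ of length $n-1$ is a direct sum of $d$ pairwise non-isomorphic indecomposables with the same dimension vector.

In particular $M$ has a neighbour whenever its dimension vector is not congruent modulo $p$ to that of a simple module, for instance whenever $p$ does not divide $n-1$.
\end{theorem}

\begin{theorem}
Over a tame algebra over an algebraically closed field of characteristic $p>0$ every indecomposable module is accessible.
\end{theorem}

Here representation-finite algebras count as tame. We do not solve the problem completely. The case of a wild algebra and a dimension vector congruent modulo $p$ to that of a simple module remains open. Characteristic $0$ follows from large $p$ by the usual transfer and is not our concern here.

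The proofs use no coverings and no classification. In section 2 we attach to $M$ an alternating sum of its quotients and one of its submodules, and we prove that modulo $q-1$ their difference is accounted for by the neighbours alone. In section 3 we show that the two sums are different, which gives theorem 1. Theorem 2 is derived in section 4 with the fixed point formula of Deligne and Lusztig, and theorem 3 in section 5 with Crawley-Boevey's description of homogeneous tubes. Section 6 contains two consequences. At the end an example shows why the remaining case is delicate.

Several of the tools are old. Counting injections by M\"obius inversion goes back to Hall \cite{Hall}. The vanishing of counts on decomposable modules through a torus action underlies the Lie algebras of Ringel \cite{Ringel1} and Riedtmann \cite{Riedtmann}. The approximation in lemma 3 is that of Auslander and Smal\o{} \cite{AS}, and comparing lengths of homomorphism groups along an approximation is the method of \cite{BAus}.

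\section{The balance}

\subsection{Notations, conventions and a reminder on M\"obius functions}

In this section $R$ and $A$ are as in theorem 1 and $J$ is the radical of $A$. Congruences are taken modulo $q-1$ unless another modulus is named.

We write $h(X,Y)$ for the length of $\Hom_A(X,Y)$ over $R$. This group has $q^{h(X,Y)}$ elements, and induction on the lengths gives $h(X,Y)\leq d_A|X||Y|$. Let $\mathcal{K}$ be the free abelian group on the isomorphism classes of indecomposables. By the Krull-Schmidt theorem each module $Z$ has a class $[Z]\in\mathcal{K}$, with $[0]=0$. An \emph{additive function} is a homomorphism $\mathcal{K}\rightarrow\Z$; an example is $h(-,Y)$. Dual statements are obtained from the usual duality between left and right modules over an Artin algebra.

Three elementary facts will be used.

\begin{itemize}
\item[(a)] The number of simple submodules of a semisimple module of length $m$ is congruent to $m$. Indeed, if $S$ is simple and $\End S$ has $q_S$ elements, then $q_S$ is a power of $q$ and $S^m$ has $1+q_S+\ldots+q_S^{m-1}$ simple submodules.

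\item[(b)] Let $\mu(Z)$ be the value at $(0,Z)$ of the M\"obius function of the lattice of submodules of $Z$. Then $\sum_{U\subseteq Z}\mu(U)=0$ for $Z\neq 0$. Moreover $\mu(Z)=0$ unless $Z$ is semisimple, and
$$\mu\Big(\bigoplus_S S^{m_S}\Big)=\prod_S(-1)^{m_S}q_S^{m_S(m_S-1)/2}$$
(see \cite[chapter 3]{Stanley}). So $\mu(Z)\equiv(-1)^{|Z|}$ for semisimple $Z$.

\item[(c)] The units of $R$ contain a subgroup $G$ mapping isomorphically onto $\F_q^{\times}$. Given $Z=Z_1\oplus Z_2$, let $t\in G$ act by the automorphism $(t,1)$. A submodule of the form $U_1\oplus U_2$ with $U_i\subseteq Z_i$ is fixed, and every other submodule has an orbit with $q-1$ elements. For if $t\neq 1$ fixes $U$, then $U$ is stable under $(t-1,0)$, and $t-1$ is a unit.
\end{itemize}

\subsection{Two alternating sums}

For a module $Z$ we define two elements of $\mathcal{K}$:
$$\lambda(Z)=\sum_{U\subseteq\soc Z}(-1)^{|U|}\,[Z/U],\qquad \rho(Z)=\sum_{JZ\subseteq V\subseteq Z}(-1)^{|Z/V|}\,[V].$$
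The duality interchanges them.

\begin{lemma}
Let $Z$ be a non-zero module.
\begin{enumerate}
\item If $Z$ does not embed into $C$, then $h(\lambda(Z),C)\equiv 0$.
\item If $Z$ is decomposable, then $\lambda(Z)\equiv 0\equiv\rho(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the sum $\sum_{U\subseteq Z}\mu(U)\,q^{h(Z/U,C)}$ a map $f:Z\rightarrow C$ is counted with the weight $\sum_{U\subseteq\ker f}\mu(U)$. This weight is zero because $\ker f\neq 0$. We subtract $\sum_U\mu(U)=0$ and divide by $q-1$ to get
$$\sum_{U\subseteq Z}\mu(U)\,\frac{q^{h(Z/U,C)}-1}{q-1}=0.$$
Reduction modulo $q-1$ gives i).

Now let $Z=Z_1\oplus Z_2$ with both summands non-zero. The terms of $\lambda(Z)$ are constant on the orbits of $G$. So by (c)
$$\lambda(Z)\equiv\sum_{U_1\subseteq\soc Z_1}\ \sum_{U_2\subseteq\soc Z_2}(-1)^{|U_1|+|U_2|}\big([Z_1/U_1]+[Z_2/U_2]\big).$$
By (b) we have $\sum_{U_i}(-1)^{|U_i|}\equiv 0$ for $i=1,2$, whence $\lambda(Z)\equiv 0$. The statement on $\rho$ is dual.
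\end{proof}

\subsection{From semisimple to simple submodules}

Fix an indecomposable $M$ of length $n\geq 2$ and put $L=L_n$. As $M$ has no simple summand, we have $\soc M\subseteq JM$. For $0\neq U\subseteq\soc M$ let $j(U)\geq 1$ be the greatest $j$ with $U\subseteq J^jM$. Let $c(U)$ be the length of the image of $U$ in $J^{j(U)}M/J^{j(U)+1}M$. Then $1\leq c(U)\leq n$, so $c(U)$ divides $L$. For a simple submodule $T$ of $M$ we put
$$a(T)=\sum_{\substack{T\subseteq U\subseteq\soc M\\ j(U)=j(T)}}(-1)^{|U|}\,\frac{L}{c(U)}\,\rho(M/U).$$

\begin{lemma}
With these notations we have:
\begin{enumerate}
\item $L\sum_{0\neq U\subseteq\soc M}(-1)^{|U|}\rho(M/U)\equiv\sum_T a(T)$, where $T$ runs through the simple submodules of $M$.
\item $a(T)$ depends only on the isomorphism class of $M/T$.
\item If $M/T$ is decomposable, then $a(T)\equiv 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $U\neq 0$ and put $j=j(U)$. The simple submodules $T\subseteq U$ with $j(T)=j$ are those not contained in $U\cap J^{j+1}M$. By (a) their number is congruent to $|U|-|U\cap J^{j+1}M|=c(U)$. This gives i).

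Now fix $T$ and put $j=j(T)$ and $Z=M/T$. Then $J^jZ=J^jM/T$. We claim that $U\mapsto U/T$ is a bijection from the index set of $a(T)$ onto the set of all semisimple submodules of $J^jZ$. Indeed, suppose that $T\subseteq U\subseteq J^jM$ and that $U/T$ is semisimple. Then $JU\subseteq T\cap J^{j+1}M=0$. So $U$ is semisimple, and $j(U)=j$ because $U$ contains $T$.

For $W\subseteq J^jZ$ let $c'(W)$ be the length of the image of $W$ in $J^jZ/J^{j+1}Z=J^jM/(J^{j+1}M+T)$. Then $c(U)=1+c'(U/T)$, and therefore
\begin{equation}\label{intrinsic}
a(T)=-\sum_{W\subseteq J^jZ\cap\soc Z}(-1)^{|W|}\,\frac{L}{1+c'(W)}\,\rho(Z/W).
\end{equation}
The number $j$ is the greatest $i$ with $|J^iZ|<|J^iM|$, so it is determined by $Z$. This proves ii).

Finally let $Z=Z_1\oplus Z_2$ with both summands non-zero. Automorphisms of $Z$ preserve the index set of (\ref{intrinsic}) and its terms. By (c) only the submodules $W=W_1\oplus W_2$ matter. For these $W_i\subseteq JZ_i\neq Z_i$, since $j\geq 1$. Thus $Z/W$ is decomposable and $\rho(Z/W)\equiv 0$ by lemma 1.
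\end{proof}

The dual construction uses the socle series. It attaches to each maximal submodule $N$ of $M$ an element $b(N)\in\mathcal{K}$ that depends only on the isomorphism class of $N$ and is congruent to $0$ for decomposable $N$. It satisfies
$$L\sum_{JM\subseteq V\subsetneq M}(-1)^{|M/V|}\lambda(V)\equiv\sum_N b(N).$$

\begin{proposition}
For an indecomposable $M$ of length $n\geq 2$ we have
$$L\big(\lambda(M)-\rho(M)\big)\equiv\sum_T a(T)-\sum_N b(N).$$
Here $T$ runs through the simple submodules with indecomposable quotient and $N$ through the indecomposable maximal submodules.
\end{proposition}

\begin{proof}
Because $\soc M\subseteq JM$, we can form the double sum
$$\sum_{U\subseteq\soc M}\ \sum_{JM\subseteq V\subseteq M}(-1)^{|U|+|M/V|}\,[V/U].$$
For fixed $U$ the radical of $M/U$ is $JM/U$, so the sum over $V$ is $(-1)^{|U|}\rho(M/U)$. For fixed $V$ we have $\soc V=\soc M$, so the sum over $U$ is $(-1)^{|M/V|}\lambda(V)$. Hence
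$$\rho(M)+\sum_{U\neq 0}(-1)^{|U|}\rho(M/U)=\lambda(M)+\sum_{V\neq M}(-1)^{|M/V|}\lambda(V).$$
Multiply by $L$ and apply lemma 2 and its dual.
\end{proof}

\section{Finite rings}

\subsection{A test function}

It remains to separate $\lambda(M)$ from $\rho(M)$. Apart from $M$, the first involves summands of proper quotients and the second involves proper submodules. Unless $\End M$ is a division ring, a module can be of both kinds, and the next lemma takes care of this. It holds for an Artin algebra over any commutative artinian ring $R$, with $h$ defined as before. We will also need it for $R=k$.

\begin{lemma}
Let $M$ be an indecomposable whose socle is not simple. Then there are modules $C,Q,K$ with $|C|=|M|-1$ such that the additive function
$$\delta=h(-,C)-h(-,Q)+h(-,K)$$
has the following properties:
\begin{enumerate}
\item $M$ embeds into none of $C,Q,K$.
\item $0<\delta(M)\leq h(M,C)$.
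\item $\delta(X)=0$ if $X$ is both a proper quotient of $M$ and isomorphic to a submodule of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The radical $E$ of $\End M$ is nilpotent. So $EM\neq M$, and there is a simple submodule $T_0$ of $M$ killed by $E$. A map $M\rightarrow EM$ is a non-invertible endomorphism. Hence every map from $M$ to a power of $EM$ kills $T_0$.

Choose a simple submodule $T_1\neq T_0$ and put $C=M/T_1$. Embed $C$ into an injective module $I$. Generators of $\Hom(EM,I)$ give a map $\pi:(EM)^s\rightarrow I$ through which every map $EM\rightarrow I$ factors. Put $Q=\pi^{-1}(C)$ and $K=\ker\pi$. Both lie in $(EM)^s$, so i) holds. The sequence $0\rightarrow K\rightarrow Q\rightarrow C$ is exact, and so $\delta(X)$ is the length of the cokernel of $\Hom(X,Q)\rightarrow\Hom(X,C)$.

The projection $M\rightarrow C$ does not kill $T_0$, so it does not factor through $Q$. This gives ii).

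A module $X$ as in iii) is isomorphic to the image of an element of $E$. So we may assume $X\subseteq EM$. A map $f:X\rightarrow C\subseteq I$ extends to $EM\rightarrow I$, and the extension has the form $\pi g$. Then $g(X)\subseteq Q$, so $f$ factors through $Q$.
\end{proof}

We define an additive function $\theta$ by its values on the indecomposables:
$$\theta(X)=\begin{cases}0&\text{if $X$ embeds into $M$,}\\ \delta(X)&\text{otherwise.}\end{cases}$$
By part iii) of the lemma, applied to the indecomposable summands of $M/U$, we have
\begin{equation}\label{theta}
\theta(V)=0\ \text{ for }V\subseteq M,\qquad\theta(M/U)=\delta(M/U)\ \text{ for }U\neq 0.
\end{equation}

\subsection{The proof of theorem 1}

We return to the assumptions of section 2.

\begin{proposition}
Let $M$ be indecomposable of length $n\geq 2$, and let $C,Q,K$ be modules into none of which $M$ embeds. Define $\delta$ as in lemma 3, and let $\theta$ be any additive function satisfying (\ref{theta}). Then
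$$-L\,\delta(M)\equiv\sum_T\theta(a(T))-\sum_N\theta(b(N)),$$
with the same ranges of summation as in proposition 1.
\end{proposition}

\begin{proof}
By (\ref{theta}) we have $\theta(\rho(M))=0$ and $\theta(\lambda(M))=\delta(\lambda(M))-\delta(M)$. Part i) of lemma 1 gives $\delta(\lambda(M))\equiv 0$. Now apply $\theta$ to proposition 1.
\end{proof}

Suppose that $q>d_An^2L_n$ and that $M$ is an indecomposable of length $n\geq 2$ without a neighbour. Its socle is not simple, for otherwise all its maximal submodules would be indecomposable. So lemma 3 applies. Both sums in proposition 2 are empty, whence $q-1$ divides $L_n\delta(M)$. This is impossible because
$$0<L_n\delta(M)\leq L_n\,d_A\,n(n-1)<q-1.$$
The bound grows with $n$, so theorem 1 follows by induction. \qed

\section{Algebraically closed fields}

\subsection{Passing to finite fields}

For a fixed characteristic and fixed dimensions of $A$ and $M$, theorem 2 is a first-order statement about structure constants. The theory of algebraically closed fields of characteristic $p$ is complete, so we may assume $k=\overline{\F}_p$.

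Let $M$ be an indecomposable of length $n\geq 2$ without a neighbour. Again its socle is not simple. We apply lemma 3 with $R=k$ and obtain $C,Q,K,\delta,\theta$ with $0<\delta(M)<n^2$. Fix a prime $\ell>\max(p,n^2)$.

We call a power $q$ of $p$ \emph{suitable} if $q\equiv 1\pmod\ell$ and if $A$, its simple modules and $M,C,Q,K$ are defined over $\F_q$. The $\F_q$-forms are denoted by $A_q,M_q,\ldots$ and are chosen compatibly with field extensions. We write $F$ for the Frobenius map. The submodules of $M_q$ are identified with the $F$-stable submodules of $M$. For an $A_q$-module $Z$ we put $Z^k=Z\otimes_{\F_q}k$. This operation preserves lengths, dimension vectors, radical series, socle series and the numbers $h$.

If $Z$ is indecomposable, then $\End Z/\rad\End Z=\F_{q^d}$ for some $d$, the \emph{degree} of $Z$. Then $Z^k$ is a direct sum of $d$ pairwise non-isomorphic indecomposables, whose isomorphism classes are permuted cyclically by $F$. These summands have the same dimension vector because $F$ fixes the simple modules.

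We regard $\theta$ as an additive function on $A_q$-modules by $\theta(Z)=\theta(Z^k)$. It still satisfies (\ref{theta}). Since $\ell$ does not divide $L\delta(M)$, proposition 2 applied to $M_q$ yields:

\begin{proposition}
For every suitable $q$ we have
$$\sum_T\theta(a(T))-\sum_N\theta(b(N))\not\equiv 0\pmod\ell.$$
Here $M_q/T$ and $N$ run through the neighbours of $M_q$. All of these have degree at least $2$.
\end{proposition}

The last assertion holds because a neighbour of degree $1$ would give a neighbour of $M$.

\subsection{Degrees that are not powers of $p$}

We use the following case of \cite[theorem 3.2]{DL}. Let $\sigma$ be an automorphism of finite order of a variety $X$ over $k$, and suppose that the part of $\sigma$ of order prime to $p$ has no fixed point. Then the alternating trace of $\sigma$ on $H_c^*(X,\mathbf{Q}_\ell)$ is zero.

\begin{lemma}
Let $\sigma$ be an automorphism with $\sigma^d=1$ of a projective variety over $k$, where $d$ is not a power of $p$. Let $X$ be a $\sigma$-stable constructible subset on which $\Z/d\Z$ acts freely through $\sigma$. Then there is a finite field of definition such that, over each of its finite extensions, the number of $x\in X$ with $F(x)=\sigma(x)$ is divisible by $\ell$.
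\end{lemma}

\begin{proof}
The interior of $X$ in its closure is dense and $\sigma$-stable. So by noetherian induction we may assume that $X$ is locally closed. Take a finite field over which $X$ and $\sigma$ are defined. The map $\sigma^{-1}F$ is the Frobenius map of another rational structure on $X$. By Grothendieck's trace formula the number in question is the alternating trace of $\sigma^{-1}F$ on $H_c^*(X,\mathbf{Q}_\ell)$.

Now $F$ acts invertibly on the lattices $H_c^i(X,\Z_\ell)/\text{torsion}$. After a finite extension of the field it acts as the identity modulo $\ell$, and this persists under further extensions. The number is then congruent modulo $\ell$ to the alternating trace of $\sigma^{-1}$, which is zero by the result just quoted.
\end{proof}

\begin{lemma}
Let $d<n$ be a positive integer that is not a power of $p$. There is a suitable $q_0$ such that, for every power $q$ of $q_0$, the neighbours of $M_q$ of degree $d$ contribute $0$ modulo $\ell$ to each of the two sums in proposition 3.
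\end{lemma}

\begin{proof}
We treat the first sum. Let $X$ be the set of tuples $(T,U,V,M_1,\ldots,M_d)$ of submodules of $M$ with the following properties:
\begin{itemize}
\item $T$ is simple, $T\subseteq U\subseteq\soc M$, $j(U)=j(T)$ and $JM\subseteq V$.
\item Each $M_i$ contains $T$, and $M/T$ is the direct sum of the $M_i/T$.
\item The $M_i/T$ are indecomposable and pairwise non-isomorphic.
\end{itemize}
This is a subset of a product of Grassmannians. Let $\sigma$ send the tuple above to $(T,U,V,M_2,\ldots,M_d,M_1)$. This defines a free action of $\Z/d\Z$ on $X$. On $X$ we have the $\sigma$-invariant function
$$w=(-1)^{|U|+|M/V|}\,\frac{L}{c(U)}\,\theta(V/U).$$
It takes finitely many values. Its level sets $X_t$ are defined by first-order formulas, because $\theta$ is computed from a decomposition into at most $n$ indecomposables, the existence of embeddings into $M$, and dimensions of homomorphism spaces. By Chevalley's theorem the $X_t$ are constructible. Choose $q_0$ such that lemma 4 holds for all of them.

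A point of $X$ satisfies $F(x)=\sigma(x)$ if and only if $T,U,V$ are $F$-stable and $F(M_i)=M_{i+1}$, with indices taken modulo $d$. For such a point $M_q/T$ is indecomposable of degree $d$.

Conversely suppose that $M_q/T$ is indecomposable of degree $d$, and let $\Gamma$ be its endomorphism algebra. We count the tuples $(M_1,\ldots,M_d)$ as above with $F(M_i)=M_{i+1}$. If $e_i\in\Gamma\otimes k$ are the corresponding idempotents, then $z\mapsto\sum_i z^{q^i}e_i$ is an $\F_q$-algebra homomorphism $\F_{q^d}\rightarrow\Gamma$. Every such homomorphism arises from exactly one tuple, as one sees by tensoring it with $k$. There are $d$ isomorphisms $\F_{q^d}\rightarrow\Gamma/\rad\Gamma$. By the Wedderburn-Malcev theorem the lifts of each of them form one orbit under conjugation by $1+\rad\Gamma$. The stabilizer has the form $1+\Gamma'$ for a subspace $\Gamma'$, so the size of the orbit is a power of $q$. Thus the number of tuples is congruent to $d$ modulo $q-1$.

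By definition $\theta(a(T))$ is the sum of $w$ over the $F$-stable pairs $(U,V)$. We obtain
$$d\sum_{M_q/T\text{ of degree }d}\theta(a(T))\equiv\sum_t t\cdot\#\{x\in X_t: F(x)=\sigma(x)\}\equiv 0\pmod\ell.$$
As $d<\ell$, the claim follows. For the second sum one argues in the same way with a maximal submodule $N$, its decompositions $N=N_1\oplus\ldots\oplus N_d$, and the weights that occur in $b(N)$.
\end{proof}

\subsection{The proof of theorem 2}

Choose $q$ such that lemma 5 applies to all $d<n$ that are not powers of $p$. By proposition 3 the module $M_q$ has a neighbour $Z$ whose degree $d$ is a power of $p$, and $d>1$. Then $Z^k$ is the required submodule or quotient of $M$. Its dimension vector is divisible by $d$ and differs from that of $M$ by the dimension vector of a simple module. \qed

\section{Tame algebras}

\subsection{Homomorphisms into tubes}

Let $A$ be tame over an algebraically closed field $k$ and fix $n$. We need the following result of Crawley-Boevey \cite[sections 4 and 5]{CB}. There is a finite set of bimodules $B$, each an $A$-$k[t,f^{-1}]$-bimodule for some non-zero polynomial $f=f_B$ and free of finite rank on the right, with the properties below. We call $x\in k$ admissible for $B$ if $f(x)\neq 0$, and then we put $B(x,i)=B/B(t-x)^i$.
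\begin{itemize}
\item[(T1)] For fixed $B$ the modules $B(x,i)$ with $i\geq 1$ are indecomposable and pairwise non-isomorphic.
\item[(T2)] Up to isomorphism, all but finitely many indecomposables of length less than $n$ are of the form $B(x,i)$.
\item[(T3)] For $i\geq 1$ there are almost split sequences
$$0\rightarrow B(x,i)\rightarrow B(x,i+1)\oplus B(x,i-1)\rightarrow B(x,i)\rightarrow 0.$$
\end{itemize}
The length $r$ of $B(x,1)$ does not depend on $x$, and $B(x,i)$ has length $ir$. We have $r\geq 2$ because there are only finitely many simple modules. We write $m_X(x,j)$ for the multiplicity of $B(x,j)$ as a direct summand of $X$.

\begin{lemma}
Fix $B$. For each module $X$ there is an integer $g(X)\geq 0$ such that
\begin{equation}\label{tube}
h(X,B(x,i))=i\,g(X)+\sum_{j\geq 1}\min(i,j)\,m_X(x,j)
\end{equation}
for all admissible $x$ and all $i\geq 0$.
\end{lemma}

\begin{proof}
A projective presentation $P_1\rightarrow P_0\rightarrow X\rightarrow 0$ induces a map
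$$u:\Hom(P_0,B)\rightarrow\Hom(P_1,B)$$
between free $k[t,f^{-1}]$-modules of finite rank. The kernel of its reduction modulo $(t-x)^i$ is $\Hom(X,B(x,i))$. By the Smith normal form, (\ref{tube}) holds if we take for $g(X)$ the rank of $\ker u$ and replace $m_X(x,j)$ by the number $s_j$ of elementary divisors $(t-x)^j$ of $u$. It follows that
$$s_j=2h(X,B(x,j))-h(X,B(x,j+1))-h(X,B(x,j-1)).$$
By (T3) the right hand side is $m_X(x,j)$.
\end{proof}

\subsection{The proof of theorem 3}

Suppose that $M$ is an indecomposable of length $n\geq 2$ without a neighbour. We choose bimodules as above for $A$ and for its opposite algebra. The only things we use about them are (T2), property (T1) for $i\leq n$, and lemma 6 for $|X|\leq n$ and $i\leq n$. These are first-order conditions on the finitely many coefficients describing $A$, the bimodules and the exceptions in (T2). So we may again assume $k=\overline{\F}_p$, and we keep the notations of section 4.1.

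Choose a suitable $q$ such that the bimodules and each of the exceptional modules are defined over $\F_q$, and such that each $B$ has an admissible $y\in\F_q$. All congruences from now on are modulo $\ell$.

We group the terms of proposition 3 by isomorphism classes, using part ii) of lemma 2. After passing to the dual if necessary, we find an indecomposable $A_q$-module $Z$ of length $n-1$ such that the number of simple $T\subseteq M_q$ with $M_q/T\simeq Z$ is not divisible by $\ell$. Up to sign this number is the coefficient of $Z$ in $\lambda(M_q)$. Let $d\geq 2$ be the degree of $Z$. The summands of $Z^k$ are not fixed by $F$, so they are not exceptional. Hence one of them is some $B(z,e)$. We fix this $B$.

Let $x$ be admissible with minimal polynomial $P$ of degree $d_x$ over $\F_q$. For $i\leq n$ put $D(x,i)=B_q/B_qP^i$. Then $D(x,i)^k$ is the direct sum of the $B(x',i)$, where $x'$ runs through the conjugates of $x$. By (T1) the module $D(x,i)$ is indecomposable of degree $d_x$ for $i\geq 1$, and its length is $d_x\,i\,r$. In particular $Z\simeq D(z,e)$, $d_z=d$ and
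$$n-1=d\,e\,r.$$

For an $A_q$-module $X$ the multiplicity of $D(x,j)$ in $X$ equals that of $B(x,j)$ in $X^k$. Moreover $h(X,D(x,i))=d_x\,h(X^k,B(x,i))$. Write $\lambda(M_q)=\sum_Xc_X[X]$ with indecomposable $X$. Put $g=\sum_Xc_X\,g(X^k)$, and let $c(x,j)$ be the coefficient of $D(x,j)$. Since $r\geq 2$ divides $n-1$, no $D(x,j)$ has length $n$. So $c(x,j)=0$ whenever $d_xj>de$.

If $d_xi\leq de$, then $M_q$ is too long to embed into $D(x,i)$. Lemma 1 and (\ref{tube}) then give, after division by $d_x<\ell$,
$$i\,g+\sum_{j\geq 1}\min(i,j)\,c(x,j)\equiv 0.$$
For $x=z$ we subtract the congruences for $i=e$ and $i=e-1$ and get $g+c(z,e)\equiv 0$. For $x=y\in\F_q$ we do the same with $i=de$ and $i=de-1$ and get $g+c(y,de)\equiv 0$. Therefore
$$c(y,de)\equiv c(z,e)\not\equiv 0.$$
So $D(y,de)$ is a summand of a proper quotient of $M_q$. It has length $n-1$, so it is itself a quotient. Then $B(y,de)$ is a neighbour of $M$, a contradiction. Theorem 3 follows by induction on the length. \qed

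\section{Two consequences}

\subsection{Small multiplicities}

\begin{corollary}
Over an algebraically closed field of characteristic $p>0$ an indecomposable module is accessible if each simple module occurs in it fewer than $p$ times as a composition factor.
\end{corollary}

\begin{proof}
The hypothesis passes to neighbours. A dimension vector with entries less than $p$ is congruent to that of a simple module only if it is equal to it. Now use theorem 2 and induction.
\end{proof}

No restriction on the length or on the algebra is made here. Theorems 2 and 3 also apply to modular group algebras. An indecomposable of a finite $p$-group has a neighbour unless its dimension is $1$ modulo $p$, and all indecomposables in a tame block are accessible.

\subsection{Finite rings of finite representation type}

For these rings the condition on the size of the residue field can be dropped if one only asks for the lengths.

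\begin{corollary}
If a finite ring of finite representation type has an indecomposable module of length $n\geq 2$, it has one of length $n-1$.
\end{corollary}

\begin{proof}
We may assume that $A$ is an $R$-algebra as in theorem 1. Let $R'$ be the unramified extension of $R$ of prime degree $m$ and put $A'=A\otimes_RR'$. Take $m$ greater than the degrees over $\F_q$ of the finitely many fields $\End X/\rad\End X$ with $X$ indecomposable. Then $X\otimes_RR'$ is indecomposable for each such $X$. Simple modules stay simple, so lengths are preserved and $d_{A'}=d_A$.

As $R'\otimes_RR'$ is a product of copies of $R'$, any $A'$-module $Y$ is a summand of $Y\otimes_RR'$. Thus every indecomposable $A'$-module has the form $X\otimes_RR'$, and the same lengths occur for $A$ and $A'$. For large $m$ theorem 1 applies to $A'$.
\end{proof}

\section{On the remaining case}

Suppose that $M$ is a counterexample to Ringel's problem in characteristic $p$. By theorems 2 and 3 the algebra is wild, and up to duality there is a simple submodule $T$ with $M/T=Y_1\oplus\ldots\oplus Y_d$, where $d>1$ is a power of $p$. One would like to move $T$ until the $Y_i$ merge into one indecomposable. For a tame algebra this is in effect what section 5 does. In general it can fail.

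Take the quiver $1\rightrightarrows 2\leftarrow 3$ and a field $k$ of characteristic $2$. Let $M(1)$ and $M(2)$ be the spaces of linear and of quadratic forms in $x,y$, and let the parallel arrows act by multiplication with $x$ and $y$. Let $M(3)$ be the subspace of $M(2)$ spanned by $x^2$ and $y^2$. Then $M$ is indecomposable with dimension vector $(2,3,2)$ and socle $M(2)$. Let $w\neq 0$ be a quadratic form.
\begin{itemize}
\item If $w\in M(3)$, then $M/kw$ has a simple direct summand at the point $3$.
\item If $w\notin M(3)$, then $w$ has two different linear factors and $M(3)$ maps bijectively onto $M(2)/kw$. So $M/kw$ is a direct sum of two modules with dimension vector $(1,1,1)$.
\end{itemize}
Hence no quotient of $M$ is a neighbour, although over every finite field each irreducible form gives one. In odd characteristic this cannot happen for any choice of the plane $M(3)$, because there the squares span $M(2)$.

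The module $M$ is not a counterexample: replacing $M(3)$ by a line gives an indecomposable maximal submodule. But it shows that a proof in the remaining case cannot simply specialize the quotients found over finite fields. We do not know whether a counterexample exists.

\end{document}
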